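\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand\vc[1]{\bar{#1}}
\newcommand\GF[1]{\mathbb{F}_{#1}}

\title{Colorings without non-essential arguments by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov constructed perfect $2$-colorings of the Hamming graph $H(N,q)$,
$q$ a prime power, in which all arguments are essential and $N$ is
exponential in the off-diagonal entries of the quotient matrix.
We give a short self-contained proof of his theorem, with all the lengths
stated in it. The unbalanced colorings are obtained by substituting
balanced functions for the arguments of one small coloring. The same
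argument gives larger lengths and works for any number of colors.
\end{abstract}

\section{Introduction}

This note shows that unbalanced perfect colorings with exponentially many
essential arguments can be obtained from balanced ones by a single
substitution. This gives a simpler proof of the main existence theorem
of Krotov~\cite[Theorem~2]{Krotov}.
\medskip

The vertices of the \emph{Hamming graph} $H(n,q)$ are the $n$-letter words
over a $q$-element alphabet, and its edges join words at Hamming
distance~$1$. Our alphabet is the field $\GF{q}$.
A \emph{coloring} is a map from the vertices onto a set of colors.
It is \emph{perfect}, with \emph{quotient matrix} $S$, if for all colors
$k$, $l$ each vertex of color~$k$ has $S_{k,l}$ neighbors of color~$l$.
The graph is regular, so the diagonal of $S$ is determined by the other
entries. A \emph{$(b,c)$-coloring} is a perfect coloring with colors
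$0$, $1$ and with $S_{0,1}=b$, $S_{1,0}=c$.
An argument of a function is \emph{essential} if changing this argument
alone can change the value.

How many essential arguments can a $(b,c)$-coloring have?
The balanced binary case was studied by Tarannikov~\cite{Tarannikov};
the same lower bound comes from a function of Chiarelli, Hatami, and
Saks~\cite{CHS}.

\begin{proposition}[\cite{Tarannikov}]
For $q=2$, the largest number of essential arguments of an
$(e,e)$-coloring lies between $3\cdot2^{e-1}-2$ and $e\,2^{e-1}$.
\end{proposition}

Krotov~\cite{Krotov} extended the lower bound to unbalanced colorings and
to prime powers~$q$. His proof is the only one we know. It runs a
recursion on ``uniform collections'' of colorings, controlled by a
partition into Reed--Muller-like codes, and starts it from three
different collections. One of them relies on a theorem of Etzion and
Vardy~\cite{EV}.

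We run a recursion on a single function $\GF{q}^L\to\GF{q}$. It does not
depend on the density of the coloring to be constructed, which enters
only in the final substitution. The proof rests on two counting lemmas
(Lemmas~\ref{l:sub} and~\ref{l:step}) and uses no outside result.
One boundary case, part~(b) of the theorem with $e=1$, needs a coloring
of its own, which we write down explicitly.

The results are as follows. Theorem~\ref{th:main}(a)--(c) is Krotov's
theorem, and part~(d) is a new length. Corollary~\ref{c:any} gives
exponential growth starting from an arbitrary perfect coloring.
Corollary~\ref{c:deg} recovers the low-degree functions of~\cite{Krotov}.
The $q$-ary Simon--Wegener theorem, also proved in~\cite{Krotov}, is a
separate result and is not treated here.

\subsection{Degrees and densities}\label{s:deg}

The eigenvalues of $H(n,q)$ are $n(q-1)-qd$, $0\le d\le n$. The
\emph{degree} of a nonzero real function on $H(n,q)$ is the largest $d$
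for which it has a nonzero component in the corresponding eigenspace.
A $\{0,1\}$-valued function of degree $d$ has $O_q(q^d)$ essential
arguments \cite{CHS,Val}.

Let $f$ be a $(b,c)$-coloring and put $\lambda=n(q-1)-b-c$. The sum of
$f$ over the neighbors of $\vc x$ equals $b+\lambda f(\vc x)$, so
$f-b/(b+c)$ is a $\lambda$-eigenfunction. Hence $f$ has degree $(b+c)/q$,
and the \emph{density} (proportion) of its ones is $b/(b+c)$.

\section{Main construction}

The construction has two ingredients: a substitution rule and a supply of
functions to substitute.

\subsection{Substitution}

Call $A\colon\GF{q}^L\to\GF{q}$ \emph{$e$-regular} if every word $\vc x$
has exactly $e$ neighbors with value $v$, for each $v\ne A(\vc x)$.
Call $A$ \emph{faithful} if all arguments of $\varphi\circ A$ are essential
for every non-constant function $\varphi$ on $\GF{q}$.
For $q=2$, this just says that all arguments of $A$ are essential.
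The pair $(e,L)$ is \emph{feasible} if there is a faithful $e$-regular
function in $L$ arguments. The sum $x_1+\dots+x_e$ shows that $(e,e)$ is
feasible for every $e\ge0$.

Substituting such sums is the usual way to multiply a quotient matrix
by~$e$, and it is an instance of a graph covering; see~\cite{FDF,BKMTV}.
The argument uses only that the sum is $e$-regular, and $e$-regular
functions can have far more than $e$ essential arguments.

\begin{lemma}\label{l:sub}
Let $f$ be a perfect coloring of $H(n,q)$ with quotient matrix $S$ and all
arguments essential. Let $e\ge1$, and let $(e,L_1),\dots,(e,L_n)$ be
feasible. Then $H(L_1+\dots+L_n,q)$ has a perfect coloring with all
arguments essential whose quotient matrix equals $eS$ off the diagonal.
\end{lemma}

\begin{proof}
Let $A_j$ be a faithful $e$-regular function in $L_j$ arguments. For a
word $\vc x=(\vc x^1,\dots,\vc x^n)$ with blocks of lengths
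$L_1,\dots,L_n$, put
\[
 F(\vc x)=f(\vc z),\qquad
 \vc z=\bigl(A_1(\vc x^1),\dots,A_n(\vc x^n)\bigr).
\]
The map $\vc x\mapsto\vc z$ is onto, since $e\ge1$. Each neighbor of
$\vc z$ is the image of exactly $e$ neighbors of $\vc x$, and the other
neighbors of $\vc x$ are sent to $\vc z$ itself. So $F$ is perfect, with
the stated matrix.

Given $j$, fix the other blocks so that $f$ becomes a non-constant
function $\varphi$ of $z_j$. Then $F$ becomes $\varphi\circ A_j$, so all
arguments of the $j$th block are essential.
\end{proof}

\subsection{Long regular functions}

For $q=2$ and $K=2L$, the next step is the recursion
of~\cite{Tarannikov,CHS}. For general~$q$, it is a variant of the smallest
case, $M=q$, of the recursion in~\cite{Krotov}. Letting the copies share
variables and treating one address differently are also ideas
from~\cite{Krotov} (Remark~1 and Theorem~2(c) there).

\begin{lemma}\label{l:step}
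If $(e,L)$ is feasible, then so is $(e+q-1,\,K+q)$ whenever $L<K\le qL$.
For $q>2$, the value $K=L$ is allowed as well.
\end{lemma}

\begin{proof}
Let $A$ be a faithful $e$-regular function in $L$ arguments. Cover the
variables $\vc x=(x_1,\dots,x_K)$ by $q$ subsets $X_a$, $a\in\GF{q}$, of
size~$L$. Let $A_a(\vc x)$ be $A$ evaluated at the variables of $X_a$, in
their natural order. Take $q$ more variables
$\vc y=(y_\alpha)_{\alpha\in\GF{q}}$ and define
\[
 A'(\vc y,\vc x)=\pi_a\bigl(s+A_a(\vc x)\bigr),\qquad
 a=\sum_\alpha y_\alpha,\quad s=\sum_\alpha \alpha y_\alpha .
\]
Here $\pi_0$ permutes $\GF{q}$ in a single cycle, and $\pi_a$ is the
identity for $a\ne0$. (The cycle matters only when $K=L$.)
The pair $(a,s)$ takes all values in $\GF{q}^2$.

For fixed $\vc y$, the function $A'$ is $e$-regular in $\vc x$.
Adding $u\ne0$ to $y_\alpha$ turns $(a,s)$ into $(a+u,s+u\alpha)$.
So for each of the $q-1$ choices of $u$, the $q$ choices of $\alpha$ give
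every value of $A'$ once. Hence $A'$ is $(e+q-1)$-regular.

Let $\varphi$ be non-constant. Since $A$ is faithful, for fixed $\vc y$
the essential arguments of $\varphi\circ A'$ are exactly those in $X_a$.
So every $x_j$ is essential. Suppose that $y_\alpha$ is not.
Varying $y_\alpha$ runs $a$ through $\GF{q}$, so all the $X_a$ coincide.
Thus $K=L$, $q>2$, and every $A_a$ is $A$. With $v=s+A(\vc x)$, we get
\[
 \varphi(\pi_a(v))=\varphi(\pi_{a+u}(v+u\alpha))
 \qquad\text{for all }a,u,v\in\GF{q}.
\]
If $\alpha=0$, take $a=0$, $u=1$ to get $\varphi(\pi_0(v))=\varphi(v)$ for
all $v$. If $\alpha\ne0$, take $a\notin\{0,-u\}$ to get
$\varphi(v)=\varphi(v+u\alpha)$ for all $u$, $v$. Either way $\varphi$ is
constant, a contradiction.
\end{proof}

From now on, write $e=i(q-1)+t$ with $0\le t<q-1$, and put
\[
 \sigma=\frac{q^i-1}{q-1},\qquad
 \ell(e)=\begin{cases}
  tq^i+q\sigma, & q>2,\\
  3\cdot2^{e-1}-2, & q=2.
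 \end{cases}
\]

\begin{lemma}\label{l:len}
For every $e\ge1$, the pair $(e,\ell(e))$ is feasible. So is $(e,L)$ if
$q>2$ and $e\le L\le\ell(e)$, or if $q=2$, $e\ge3$, and
$2^e-1\le L\le\ell(e)$.
\end{lemma}

\begin{proof}
We use induction on $e$ and the identity $\ell(e)=q\,\ell(e')+q$, where
$e'=e-q+1$.

Let $q>2$, and start from $e=0$. The case $L=e$ is known, and it is the
only case when $e<q-1$. If $e<L\le\ell(e)$, then $K=L-q$ lies between
$e'$ and $q\,\ell(e')$. Apply Lemma~\ref{l:step} to the feasible pair
$(e',\min\{K,\ell(e')\})$.

Let $q=2$, and start from $\ell(1)=1$. Applied to $(e-1,\ell(e-1))$,
Lemma~\ref{l:step} gives all $L$ from $3\cdot2^{e-2}+1$ to $\ell(e)$.
The first of these is at most $2^e-1$ when $e\ge3$.
\end{proof}

\subsection{Construction}

Lemmas~\ref{l:sub} and~\ref{l:len} already give exponential growth for
any number of colors.

\begin{corollary}\label{c:any}
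If $H(n,q)$ has a perfect coloring with quotient matrix $S$ and all
arguments essential, then for every $e\ge1$ so does $H(n\ell(e),q)$, with
quotient matrix equal to $eS$ off the diagonal.
\end{corollary}

For two colors, it remains to choose the initial coloring and the lengths
of the blocks.

\begin{theorem}\label{th:main}
Let $q$ be a prime power and $b$, $c$ positive integers. Suppose that
$M=(b+c)/e$ is a power of $q$ for some common divisor $e$ of $b$ and $c$,
and take the largest such $e$. Put $n=(M-1)/(q-1)$. Then $H(N,q)$ has a
$(b,c)$-coloring with all arguments essential in each of these cases:
\begin{itemize}
\item[\rm(a)] $t>0$ and
 $N=\dfrac{((t+1)M-t)q^i-M}{q-1}=M\sigma+tnq^i$, or\\[4pt]
 $t=0$ and
 $N=\dfrac{(qM-q+1)q^{i-1}-M}{q-1}=M\sigma-q^{i-1}$;
\item[\rm(b)] $q=2$, $M\ge8$, and $N=M2^e-M=M\sigma$;
\item[\rm(c)] $q>2$, $e\ge q-1$, and
 $N=\dfrac{((q+t)M-t)q^{i-1}-M}{q-1}=M\sigma+tnq^{i-1}$;
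\item[\rm(d)] $N=n\ell(e)$.
\end{itemize}
\end{theorem}

The proof shows that the length in~(d) is at least as large as the others,
except for~(b) with $e=1$. For example, if $q=2$ and $b=3c$, then (a) gives
$7\cdot2^{c-1}-4$ and (d) gives $9\cdot2^{c-1}-6$. In this case the
coloring in~(d) just tests whether three $c$-regular functions of disjoint
sets of variables have the same value.

\begin{proof}
Put $b'=b/e$, $c'=c/e$, and $M=b'+c'=q^m$. Then $q\nmid b'$, since
otherwise $eq$ could replace $e$. Fix a set $B\subset\GF{q}^m$ of size
$b'$, with indicator function~$\chi$.

Pick one nonzero vector from each one-dimensional subspace of $\GF{q}^m$,
call these vectors $\vc h_1,\dots,\vc h_n$, and put
\[
 f(\vc z)=\chi(z_1\vc h_1+\dots+z_n\vc h_n).
\]
This is the usual union of cosets of the Hamming code. On the neighbors of
$\vc z$, the sum takes every value other than its value at $\vc z$ exactly
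once. So $f$ is a $(b',c')$-coloring. If $z_j$ were not essential, $B$
would be a union of cosets of $\GF{q}\vc h_j$, contrary to $q\nmid b'$.

By Lemma~\ref{l:sub}, it suffices to write $N$ as a sum of $n$ numbers $L$
with $(e,L)$ feasible. Lemma~\ref{l:len} does this at once for~(d).

\medskip
\emph{The case $q>2$.} We have $M-1=n(q-1)$, $M\le nq$, and $\sigma\ge i$;
also $\sigma\ge q^{i-1}$ if $i\ge1$. So each length in (a) and~(c) satisfies
\[
 ne\le(M-1)\sigma+tn\le N\le M\sigma+tnq^i\le n\ell(e).
\]
Thus $N$ is a sum of $n$ integers between $e$ and $\ell(e)$, and
Lemma~\ref{l:len} applies.

\medskip
\emph{The case $q=2$, $e\ge2$.} Put $\delta=2^{e-1}-1\ge1$. Then
$\sigma=2^e-1$ and $\ell(e)=\sigma+\delta$. We have $N=n\sigma+\delta$
in~(a), and $N=n\sigma+2\delta+1$ with $n\ge7$ in~(b). In both cases
\[
 n(2^e-1)\le N\le n\ell(e).
\]
For $e\ge3$, Lemma~\ref{l:len} applies as before. For $e=2$, the number
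$N$ is even and lies between $2n$ and $4n$, so it is a sum of $n$ twos and
fours. Both $(2,2)$ and $(2,4)$ are feasible.

\medskip
\emph{The case $q=2$, $e=1$.} In~(a), $N=n$ and we take $f$ itself.
In~(b), $N=M$ and $m\ge3$. As in~\cite{Krotov}, we color the words of even
and of odd weight using two different codes. Index the coordinates by
$\GF{2}^m$. Choose a two-dimensional subspace $W$ and a vector
$\gamma\notin W$, and let $\tau$ be the transposition of $0$ and~$\gamma$.
Put
\[
 s_0(\vc y)=\sum_\alpha y_\alpha\,\alpha,\qquad
 s_1(\vc y)=\sum_\alpha y_\alpha\,\tau(\alpha),
\]
and give a word $\vc y$ of parity $p$ the color $\chi(s_p(\vc y))$.
The neighbors of a word all have the same parity, and each of $s_0$, $s_1$
maps them bijectively onto $\GF{2}^m$. So this is a $(b',c')$-coloring.

The indicator word $\vc w$ of $W$ has even weight, $s_0(\vc w)=0$, and
$s_1(\vc w)=\gamma$. Hence adding $\vc w$ preserves the colors of the even
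words. If some argument were not essential, then flipping it would show
that the same holds for the odd words. Then $B+\gamma=B$, which is
impossible because $b'$ is odd.
\end{proof}

\begin{corollary}[{cf.~\cite[Corollary~3]{Krotov}}]\label{c:deg}
Let $M$ be a power of $q$, let $0<r<M$ with $q\nmid r$, and let $e\ge1$.
For each length $N$ given by Theorem~\ref{th:main} for these $M$ and $e$,
there is a $\{0,1\}$-valued function on $H(N,q)$ with degree $eM/q$,
density of ones $r/M$, and all arguments essential.
\end{corollary}

\begin{proof}
Take $b=er$ and $c=e(M-r)$. Since $q\nmid r$, the divisor chosen in the
theorem is~$e$. The degree and density were computed in
Section~\ref{s:deg}.
\end{proof}

\begin{remark}
We did not need the recursion for collections~\cite[Theorem~1]{Krotov}.
For completeness, here is its statement, with Krotov's proof in condensed
form. In this remark $q\ge2$ and $M$ are arbitrary.

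Let $C_k$, $k\in\mathbb Z_M$, be perfect colorings of $H(n,q)$, $n\ge1$,
with a common quotient matrix $S$, and let all arguments of $C_0$ be
essential. Suppose that the collection is \emph{uniform}, that is, the
multiset $\{C_k(\vc x)\}_k$ does not depend on $\vc x$. Suppose also that
$H(M,q)$ has a coloring
$\vc y\mapsto(a(\vc y),s(\vc y))\in\mathbb Z_q\times\mathbb Z_M$ in which
the neighbors of $\vc y$ have each color $(a',s')$ with $a'\ne a(\vc y)$
exactly once. Then
\[
 F_k(\vc y,\vc x^0,\dots,\vc x^{q-1})
 =C_{k+s(\vc y)}\bigl(\vc x^{a(\vc y)}\bigr),\qquad k\in\mathbb Z_M,
\]
is a uniform collection of perfect colorings of $H(qn+M,q)$ with all
arguments essential and quotient matrix $S+(q-1)^2nI+(q-1)MP$. Here every
row of $P$ lists the densities of the colors, which are determined by $S$.

Indeed, the multiset $\{F_k\}_k$ at any vertex is the original one, and
averaging over $\vc x$ shows that its multiplicities form a row of $MP$.
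The block $\vc x^{a(\vc y)}$ contributes $S$ to the quotient matrix, the
other blocks contribute $(q-1)^2nI$, and $\vc y$ contributes $MP$ for each
$a'\ne a(\vc y)$. If $\vc y$ has color $(a,-k)$, then $F_k$ restricts to
$C_0(\vc x^a)$. Changing any coordinate of $\vc y$ changes $a(\vc y)$ and
gives a restriction that does not depend on $\vc x^a$. So all arguments
are essential.
\end{remark}

\end{document}
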